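\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Higher Schouten-Nijenhuis Calculus]{A Short Proof of the Higher Schouten-Nijenhuis Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Vitagliano's Schouten-Nijenhuis calculus for connections along strong homotopy Lie-Rinehart algebras. The left calculus follows from a Cartan formula and the Leibniz rule, and the right calculus is its transpose. No flatness, projectivity or finiteness is assumed.
\end{abstract}
\maketitle

\emph{MSC-class}: 16W25, 17B55, 53B05, 58A50.

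\tableofcontents

\section*{Introduction}

Let $\zeta$ be a vector field on a manifold. Cartan's formula identifies the commutator $[i_\zeta,d]$ with the Lie derivative along $\zeta$. Since the Lie derivative is compatible with the pairing of forms and multivectors, its commutator with an insertion $i_u$ is again an insertion. These two facts contain the classical Schouten-Nijenhuis calculus (see \cite[Section 2]{ks04} for the calculus and its history).

In \cite{v15} Vitagliano extends the calculus to a strong homotopy (SH) Lie-Rinehart (LR) algebra $(A,L)$. A left connection $\nabla$ determines operators $D_1^\nabla,D_2^\nabla,\ldots$ on forms, and the $(k-1)$-fold commutators of $D_k^\nabla$ with insertions take the place of Lie derivatives. His main theorem \cite[Section 4.3]{v15} computes their curvature and their behaviour under insertions and products. A companion theorem \cite[Section 5.1]{v15} treats right connections, and leads to a homotopy version of Huebschmann's construction of Batalin-Vilkovisky (BV) algebras \cite{h98}. Both are proved below, as Theorems \ref{ThLeft} and \ref{ThRight}. The proof is simpler than the original in three places.

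\begin{enumerate}
\item \emph{The top commutator.} In \cite{v15} the $k$-fold commutator of $D_k^\nabla$ with insertions is fully expanded, and double sums of triple products of binomial coefficients are cancelled in two separate cases. I take one commutator at a time. Each just fills a slot of the structure maps, and after $k-1$ steps an ordinary Lie derivative is left.

\item \emph{The curvature.} In \cite{v15} the curvature formula is deduced from Uchino's Lemma 4.2 on Leibniz algebras, whose proof occupies Section 6 of \cite{u11}. I use the Leibniz rule for a product of two operators, in which only three kinds of terms survive.

\item \emph{The right calculus.} In \cite{v15} this requires a second, parallel computation. I obtain it from the left calculus by transposing over the ground field.
\end{enumerate}

The reduction to generators in Proposition \ref{PropTop} and the proof of the product rule (\ref{LProd}) are the same as in \cite{v15}, but no result of that paper is used. As a byproduct, its flatness criterion holds without the hypothesis that $L$ be projective and finitely generated (Corollary \ref{CorLeft}). The left theorem is proved exactly as stated in \cite{v15}. On the right side, the printed statements need a change of sign in the curvature and a normalization in the BV application; Remarks \ref{RemSign} and \ref{RemUnit} show that both are unavoidable.

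I know of no other proof in this generality, but the tools have precedents. Filling slots by commutators, and recovering an operator from its commutators with insertions, are classical devices in Lie algebra cohomology \cite{hs53}. The duality between chains with coefficients in a module and cochains with coefficients in its dual is classical too \cite{ce56}. The brackets of an SH LR algebra appear as derived brackets in \cite[Appendix B]{v14}, and the curvature formula is a relative of T.~Voronov's formula for the Jacobiators of higher derived brackets \cite{v05}. For $A=K$ the BV application is due to Braun and Lazarev \cite{bl13} (see also \cite{bv14}). More recently, Boffo and Fiorenza \cite{bf26} have studied operators of order $k$ whose $k$-fold commutators are multiplications. That property is their definition, whereas here it has to be proved.

The paper has three sections and an appendix. Section \ref{SecDef} collects the definitions. Section \ref{SecLeft} proves the left calculus, and Section \ref{SecRight} transposes it. For completeness, Appendix \ref{App} checks that the brackets and operators entering the statements are well defined.

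\subsection*{Conventions and notations}

The ground field $K$ has characteristic zero, and all spaces are $\mathbb Z$-graded. I write $\bar v$ for the degree of $v$, and $(-)^v$ for $(-1)^{\bar v}$. Commutators, derivations, symmetry and linearity are meant in the graded sense, and $\mathrm{Hom}$ is spanned by homogeneous maps.

For a finite ordered set $I$, the symbol $v_I$ denotes the list $(v_j)_{j\in I}$. In a commutative algebra, $v^I$ is the product of its entries, with $v^\emptyset=1$. A sum over $I=G\sqcup H$ runs over all ordered pairs of complementary subsets, empty ones included. A multilinear map with a subscript, such as $X_k$, is zero on lists of the wrong length. When the subscript is dropped, the length of the list selects it.

Signs are handled by the \emph{even rules principle} \cite[\S 1.7]{dm99}, which works as follows. Extend all spaces and multilinear maps linearly over the free graded commutative algebra with infinitely many generators in each degree. Given homogeneous $v_1,\ldots,v_n$, choose distinct generators $\theta_j$ of degree $-\bar v_j$. For a multilinear map $F$,
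\[
F(\theta_1v_1,\ldots,\theta_nv_n)=\pm\,\theta_1\cdots\theta_n\,F(v_1,\ldots,v_n).
\]
Hence a multilinear formula can be stated and checked on arguments of degree zero, and its general form is the one given by the Koszul sign rule. \emph{Unless arbitrary degrees are specified, the arguments called $a,b,u,v,w,\xi,\zeta,\eta$ have degree zero.} Note that a degree $1$ operation on such arguments has an odd value. Forms $\Omega$ always have arbitrary degree.

\section{SH Lie-Rinehart Algebras and Their Connections\label{SecDef}}

Let $V$ be a graded space with symmetric, degree $1$ operations $\lambda_k:V^{\times k}\to V$, $k\geq1$, and put $\lambda_0=0$. It is an \emph{$L_\infty[1]$ algebra} if the \emph{Jacobiator}
\[
\mathrm{Jac}(v_I):=\sum_{I=G\sqcup H}\lambda(\lambda(v_G),v_H)
\]
vanishes. For symmetric, degree $1$ maps $\Gamma_k:V^{\times(k-1)}\to\mathrm{End}_KW$, $k\geq1$, put
\begin{equation}\label{Curv}
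J^{\pm}(\Gamma)(v_I):=\sum_{I=G\sqcup H}\Big(\Gamma(\lambda(v_G),v_H)\pm\Gamma(v_G)\Gamma(v_H)\Big).
\end{equation}
Since the $\Gamma(v_G)$ are odd, the last product can be replaced by $\frac12[\Gamma(v_G),\Gamma(v_H)]$ under the sum. The family $\Gamma$ makes $W$ a \emph{left $L_\infty[1]$ module} if $J^+(\Gamma)=0$, and a \emph{right} one if $J^-(\Gamma)=0$.

The next two definitions are those of \cite{v15}, written in components. The first goes back to Kjeseth \cite{k01}. Let $A$ be a graded commutative unital $K$-algebra, and let $L,P,Q$ be $A$-modules.

\begin{definition}
An \emph{SH LR algebra} structure on $(A,L)$ consists of $L_\infty[1]$ brackets $X_k$ on $L$ and symmetric, $A$-multilinear, degree $1$ maps $\sigma_k:L^{\times(k-1)}\to\mathrm{Der}A$ such that $J^+(\sigma)=0$ and
\begin{equation}\label{Leib}
X(\xi_I,a\zeta)=\sigma(\xi_I|a)\zeta+aX(\xi_I,\zeta).
\end{equation}
Here $\sigma(\xi_I|a):=\sigma(\xi_I)(a)$, with $a\in A$ and $\xi_j,\zeta\in L$.
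\end{definition}

\begin{definition}
A \emph{left $(A,L)$-connection} in $P$ is a family of symmetric, $K$-multilinear, degree $1$ maps $\nabla_k:L^{\times(k-1)}\to\mathrm{End}_KP$ such that
\begin{equation}\label{LConn}
[\nabla(\xi_I),a]=\sigma(\xi_I|a),\qquad\nabla(\xi_I,a\zeta)=a\circ\nabla(\xi_I,\zeta).
\end{equation}
A \emph{right $(A,L)$-connection} in $Q$ is a family $\Delta_k:L^{\times(k-1)}\to\mathrm{End}_KQ$ of the same kind such that
\begin{equation}\label{RConn}
[\Delta(\xi_I),a]=-\sigma(\xi_I|a),\qquad\Delta(\xi_I,a\zeta)=\Delta(\xi_I,\zeta)\circ a.
\end{equation}
Their \emph{curvatures} are $J^+(\nabla)$ and $J^-(\Delta)$. A connection with zero curvature is \emph{flat}.
\end{definition}

Fix an SH LR algebra $(A,L)$, and let $S=\bigoplus_rS^r$ be the symmetric algebra of the $A$-module $L$. It has unique symmetric, degree $1$ brackets $\{u_1,\ldots,u_k\}$ which are derivations in each argument and satisfy
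\begin{equation}\label{Gen}
\{\xi_I\}=X(\xi_I),\qquad\{\xi_I,a\}=\sigma(\xi_I|a),\qquad\{\ldots,a,b\}=0
\end{equation}
for $\xi_j\in L$ and $a,b\in A$. Write $\delta(u_I)$ for the derivation $\{u_I,\cdot\,\}$ of $S$. The brackets make $S$ an $L_\infty[1]$ algebra or, equivalently, $J^+(\delta)=0$ (Appendix \ref{App}). Thus $(K,S)$ is an SH LR algebra with $\sigma=0$. Along it, conditions (\ref{LConn}) and (\ref{RConn}) hold automatically.

\section{Higher Left Schouten-Nijenhuis Calculus\label{SecLeft}}

Let $\nabla$ be a left connection in $P$. A \emph{$P$-valued $r$-form} is an $A$-linear map $\Omega:S^r\to P$, which I extend by zero to the other summands of $S$. The direct sum of the spaces of $r$-forms is $\mathrm{Sym}_A(L,P)$. For $u\in S$ of arbitrary degree, the \emph{insertion} $i_u$ is given by
\[
(i_u\Omega)(w):=(-)^{u\Omega}\Omega(uw).
\]
One has $i_ui_v=i_{uv}$, so insertions commute. The \emph{Chevalley-Eilenberg operator} $D_k=D_k^\nabla$ sends $r$-forms to $(r+k-1)$-forms (Appendix \ref{App}) and is given by
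\begin{equation}\label{CE}
(D_k\Omega)(\xi^I):=\sum_{I=G\sqcup H}\Big(\nabla_k(\xi_G)\,\Omega(\xi^H)-(-)^\Omega\,\Omega\big(X_k(\xi_G)\,\xi^H\big)\Big).
\end{equation}
Put $D_0:=0$. The square of $D_1+D_2+\cdots$ has components
\[
\mathcal J_k^\nabla:=\sum_{m+n=k+1}D_mD_n .
\]

For an operator $T$ on forms and tensors of arbitrary degrees, put $\partial_uT:=-[T,i_u]$, and define the \emph{higher Lie derivatives}
\[
L^\nabla(u_1,\ldots,u_{k-1}):=\partial_{u_{k-1}}\cdots\partial_{u_1}D_k=-(-)^k[\cdots[D_k,i_{u_1}],\ldots,i_{u_{k-1}}].
\]
Since insertions commute, such iterated commutators are symmetric in the $u_j$. In degree zero, the $\partial_u=[i_u,\cdot\,]$ are commuting derivations of the associative algebra of operators, and I write $\partial_I$ for the composite of the $\partial_{u_j}$, $j\in I$.

\subsection{The Cartan Formula}

Along elements of $L$, a higher Lie derivative is an ordinary one.

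\begin{lemma}\label{LemCartan}
For a list $\boldsymbol\zeta=(\zeta_1,\ldots,\zeta_{k-1})$ of elements of $L$ of arbitrary degrees,
\begin{equation}\label{Cartan}
L^\nabla(\boldsymbol\zeta)\Omega=\nabla(\boldsymbol\zeta)\circ\Omega-(-)^{\delta(\boldsymbol\zeta)\Omega}\,\Omega\circ\delta(\boldsymbol\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Take the $\zeta_j$ of degree zero, so that $\delta(\boldsymbol\zeta)$ is odd. I claim that, for $0\leq n\leq k-1$, the operator $T=\partial_{\zeta_n}\cdots\partial_{\zeta_1}D_k$ is given by
\[
(T\Omega)(\xi^I)=\sum_{I=G\sqcup H}\Big(\nabla_k(\zeta_1,\ldots,\zeta_n,\xi_G)\,\Omega(\xi^H)-(-)^\Omega\,\Omega\big(X_k(\zeta_1,\ldots,\zeta_n,\xi_G)\,\xi^H\big)\Big).
\]
For $n=0$ this is (\ref{CE}). Assume it for $n$, and use it to expand $(T\Omega)(\eta\,\xi^I)$, where $\eta=\zeta_{n+1}$. The terms in which $\eta$ joins $\xi^H$ add up to $(Ti_\eta\Omega)(\xi^I)$. Hence $\partial_\eta T=i_\eta T-Ti_\eta$ consists of the terms in which $\eta$ joins $\xi_G$. This is the claim for $n+1$.

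For $n=k-1$, only $G=\emptyset$ contributes to the first summand, and only singletons $G$ contribute to the second. This is (\ref{Cartan}) evaluated on $\xi^I$. These monomials span $S$ over $A$, and the right hand side of (\ref{Cartan}) is $A$-linear, because the commutators of $\nabla(\boldsymbol\zeta)$ and of $\delta(\boldsymbol\zeta)$ with $a\in A$ are both multiplication by $\sigma(\boldsymbol\zeta|a)$.
\end{proof}

\begin{proposition}\label{PropTop}
For $u_1,\ldots,u_k\in S$ of arbitrary degrees,
\begin{equation}\label{Top}
[L^\nabla(u_1,\ldots,u_{k-1}),i_{u_k}]=i_{\{u_1,\ldots,u_k\}}.
\end{equation}
Equivalently, $\partial_{u_k}\cdots\partial_{u_1}D_k=-i_{\{u_1,\ldots,u_k\}}$. In particular, $D_k$ is a differential operator of order at most $k$ over $S$: any $k+1$ commutators with insertions annihilate it.
\end{proposition}

\begin{proof}
Both sides of (\ref{Top}) are symmetric in $u_1,\ldots,u_k$. As functions of $u_k$, both obey the rule $E(uv)=E(u)i_v+i_uE(v)$. So one may assume that each $u_j$ lies in $A$ or in $L$.

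Suppose that two arguments $a,b$ lie in $A$. By (\ref{CE}) and (\ref{LConn}),
\[
([D_k,i_a]\Omega)(\xi^I)=\sum_{I=G\sqcup H}\sigma_k(\xi_G|a)\,\Omega(\xi^H).
\]
This operator commutes with $i_b$, so both sides of (\ref{Top}) vanish.

Otherwise, by symmetry, the first $k-1$ arguments may be taken to form a list $\boldsymbol\zeta$ in $L$. Apply (\ref{Cartan}), and write $\delta=\delta(\boldsymbol\zeta)$, $u=u_k$. Composition with $\nabla(\boldsymbol\zeta)$ commutes with $i_u$, and so
\[
([L^\nabla(\boldsymbol\zeta),i_u]\Omega)(w)=(-)^\Omega\,\Omega\big(\delta(uw)-u\,\delta w\big)=(-)^\Omega\,\Omega\big((\delta u)w\big)=(i_{\delta u}\Omega)(w).\qedhere
\]
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}[Vitagliano]\label{ThLeft}
The higher Lie derivatives form a left $(K,S)$-connection $L^\nabla$ in $\mathrm{Sym}_A(L,P)$. For $u,u_1,\ldots,u_{k-1}\in S$ of arbitrary degrees, its curvature is
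\begin{equation}\label{LCurv}
J^+(L^\nabla)(u_1,\ldots,u_{k-1})=-(-)^k[\cdots[\mathcal J_k^\nabla,i_{u_1}],\ldots,i_{u_{k-1}}],
\end{equation}
and
\begin{align}
L^\nabla(u_1,\ldots,u_{k-1})\,i_u&=i_{\{u_1,\ldots,u_{k-1},u\}}+(-)^\chi\,i_u\,L^\nabla(u_1,\ldots,u_{k-1}),\label{LIns}\\
L^\nabla(uu_1,u_2,\ldots,u_{k-1})&=(-)^u\,i_u\,L^\nabla(u_1,\ldots,u_{k-1})\nonumber\\
&\qquad+(-)^{\chi'}L^\nabla(u,u_2,\ldots,u_{k-1})\,i_{u_1},\label{LProd}
\end{align}
with $\chi=\bar u(1+\bar u_1+\cdots+\bar u_{k-1})$ and $\chi'=\bar u_1(\bar u_2+\cdots+\bar u_{k-1})$.
\end{theorem}

\begin{proof}
The maps $L^\nabla$ are symmetric, $K$-multilinear and of degree $1$, so they form a $(K,S)$-connection. Identity (\ref{LIns}) is (\ref{Top}). For (\ref{LProd}), start from
\[
[D_k,i_{uu_1}]=(-)^u\,i_u[D_k,i_{u_1}]+[D_k,i_u]\,i_{u_1}
\]
and take commutators with $i_{u_2},\ldots,i_{u_{k-1}}$. These commute with $i_u$ and $i_{u_1}$, and moving them past $i_{u_1}$ produces $(-)^{\chi'}$.

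For (\ref{LCurv}), take the $u_j$ of degree zero and put $I=\{1,\ldots,k-1\}$. By the Leibniz rule, the right hand side is
\[
\partial_I\mathcal J_k^\nabla=\sum_{I=G\sqcup H}\ \sum_{m+n=k+1}(\partial_GD_m)(\partial_HD_n).
\]
By Proposition \ref{PropTop}, a term vanishes unless $m-|G|$ and $n-|H|$ are both non-negative. These two numbers add up to $2$. The term in which both equal $1$ is $L^\nabla(u_G)L^\nabla(u_H)$. In the other two terms one factor is minus an insertion, again by Proposition \ref{PropTop}. Exchanging the names of $G$ and $H$ in one of them, they combine into the commutator of two odd operators,
\[
-i_{\{u_G\}}\,(\partial_HD_{|H|+2})-(\partial_HD_{|H|+2})\,i_{\{u_G\}}=\partial_{\{u_G\}}\partial_HD_{|H|+2}=L^\nabla(\{u_G\},u_H).
\]
The total is $J^+(L^\nabla)(u_I)$, by (\ref{Curv}).
\end{proof}

\begin{corollary}\label{CorLeft}
For any $A$-module $L$ underlying an SH LR algebra, the following are equivalent:
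\begin{enumerate}
\item $\nabla$ is flat,
\item $\mathcal J_k^\nabla=0$ for all $k$,
\item $L^\nabla$ makes $\mathrm{Sym}_A(L,P)$ a left $L_\infty[1]$ module over $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Substitute (\ref{Cartan}) into (\ref{Curv}). The terms containing both $\nabla$ and $\delta$ cancel under the exchange of $G$ and $H$. So, for a list $\boldsymbol\zeta$ in $L$,
\begin{equation}\label{Restr}
J^+(L^\nabla)(\boldsymbol\zeta)\Omega=J^+(\nabla)(\boldsymbol\zeta)\circ\Omega-\Omega\circ J^+(\delta)(\boldsymbol\zeta)=J^+(\nabla)(\boldsymbol\zeta)\circ\Omega.
\end{equation}
Taking $0$-forms $\Omega$ gives (3)$\Rightarrow$(1), and (\ref{LCurv}) gives (2)$\Rightarrow$(3).

If $\nabla$ is flat, then (\ref{LCurv}) and (\ref{Restr}) give $\partial_{\zeta_{k-1}}\cdots\partial_{\zeta_1}\mathcal J_k^\nabla=0$. Now, an operator $T$ which sends $r$-forms to $(r+m)$-forms, with $m>0$, and commutes with all $i_\zeta$, $\zeta\in L$, is zero. Indeed, for an $r$-form $\Omega$ and $|I|=r+m$, one has $i_{\xi^I}T\Omega=Ti_{\xi^I}\Omega=0$. Applying this to $\partial_{\zeta_n}\cdots\partial_{\zeta_1}\mathcal J_k^\nabla$ for $n=k-2,\ldots,0$ in turn gives $\mathcal J_k^\nabla=0$.
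\end{proof}

\section{Higher Right Schouten-Nijenhuis Calculus\label{SecRight}}

For ordinary LR algebras, left and right modules can be exchanged using the top exterior power of $L$, provided $L$ is projective of finite constant rank \cite{h99}. To transfer identities it is enough to take duals over $K$, and this needs no hypothesis on $L$.

Let $\Delta$ be a right connection in $Q$, and let $\mu_u$ be multiplication by $u\in S$ in $S\otimes_AQ$. The \emph{Rinehart operators} are
\begin{equation}\label{Rine}
D_k^\Delta(\xi^I\otimes q):=\sum_{I=G\sqcup H}\Big(X_k(\xi_G)\,\xi^H\otimes q-\xi^H\otimes\Delta_k(\xi_G)q\Big).
\end{equation}
Lemma \ref{LemDual} will show that they are well defined. Put $\mathcal J_k^\Delta:=\sum_{m+n=k+1}D_m^\Delta D_n^\Delta$ and, for tensors of arbitrary degrees,
\[
R^\Delta(u_1,\ldots,u_{k-1}):=[\cdots[D_k^\Delta,\mu_{u_1}],\ldots,\mu_{u_{k-1}}].
\]

\subsection{Transposition}

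For a graded space $W$, put $W^*:=\mathrm{Hom}_K(W,K)$. The transpose of a linear map $T$ is $T^*\varphi:=(-)^{T\varphi}\varphi\circ T$. Transposition is injective, since $K$ is a field, and
\begin{equation}\label{Transp}
[T,T']^*=-[T^*,T'^*],\qquad\text{whence}\qquad J^-(\Gamma)^*=J^+(\Gamma^*).
\end{equation}
Let $a\in A$ act on $Q^*$ by the transpose of its action on $Q$. By the tensor-hom adjunction, the pairing $\langle\Omega,w\otimes q\rangle:=\Omega(w)(q)$ identifies $Q^*$-valued $r$-forms with $(S^r\otimes_AQ)^*$. Operators on $S\otimes_AQ$ will be transposed one summand at a time.

\begin{lemma}\label{LemDual}
The maps $\nabla(\xi_I):=\Delta(\xi_I)^*$ form a left connection in $Q^*$. The operators $D_k^\Delta$ are well defined, and
\[
\mu_u^*=i_u,\qquad(D_k^\Delta)^*=-D_k^\nabla.
\]
\end{lemma}

\begin{proof}
Transposing (\ref{RConn}) gives (\ref{LConn}), and $\mu_u^*=i_u$ is the definition of $i_u$. By (\ref{CE}),
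\[
\langle D_k^\nabla\Omega,\xi^I\otimes q\rangle=(-)^\Omega\sum_{I=G\sqcup H}\big\langle\Omega,\ \xi^H\otimes\Delta_k(\xi_G)q-X_k(\xi_G)\,\xi^H\otimes q\big\rangle.
\]
The left hand side is a linear function of the element $\xi^I\otimes q$ of $S\otimes_AQ$. Such elements span $S\otimes_AQ$ over $K$, and forms separate its points. Hence (\ref{Rine}) defines a linear operator, whose transpose is $-D_k^\nabla$.
\end{proof}

\begin{theorem}[Vitagliano]\label{ThRight}
For $u,u_1,\ldots,u_{k-1}\in S$ of arbitrary degrees, and $\chi,\chi'$ as in Theorem \ref{ThLeft},
\begin{align}
J^+(R^\Delta)(u_1,\ldots,u_{k-1})&=[\cdots[\mathcal J_k^\Delta,\mu_{u_1}],\ldots,\mu_{u_{k-1}}],\label{RCurv}\\
R^\Delta(u_1,\ldots,u_{k-1})\,\mu_u&=\mu_{\{u_1,\ldots,u_{k-1},u\}}+(-)^\chi\mu_u\,R^\Delta(u_1,\ldots,u_{k-1}),\label{RIns}\\
R^\Delta(uu_1,u_2,\ldots,u_{k-1})&=(-)^u\mu_u\,R^\Delta(u_1,\ldots,u_{k-1})\nonumber\\
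&\qquad+(-)^{\chi'}R^\Delta(u,u_2,\ldots,u_{k-1})\,\mu_{u_1}.\label{RProd}
\end{align}
In particular, $D_k^\Delta$ has order at most $k$ over $S$, and $-R^\Delta$ is a right $(K,S)$-connection in $S\otimes_AQ$ whose curvature is the negative of (\ref{RCurv}).
\end{theorem}

\begin{proof}
By (\ref{Transp}) and Lemma \ref{LemDual}, the injective map $T\mapsto-T^*$ preserves commutators, sends $D_k^\Delta$ to $D_k^\nabla$, and sends $\mu_u$ to $-i_u$. Thus it turns $[\,\cdot\,,\mu_u]$ into $\partial_u$, and sends $R^\Delta$, $\mathcal J_k^\Delta$, $J^+(R^\Delta)$ to $L^\nabla$, $\mathcal J_k^\nabla$, $J^+(L^\nabla)$. Consequently (\ref{RCurv}) and (\ref{RIns}) follow from (\ref{LCurv}) and (\ref{Top}). Identity (\ref{RProd}) is the Leibniz rule for $[D_k^\Delta,\mu_u\mu_{u_1}]$, as for (\ref{LProd}). Finally, $J^-(-\Gamma)=-J^+(\Gamma)$ by (\ref{Curv}).
\end{proof}

\begin{corollary}\label{CorRight}
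The following are equivalent: $\Delta$ is flat; $\mathcal J_k^\Delta=0$ for all $k$; $-R^\Delta$ makes $S\otimes_AQ$ a right $L_\infty[1]$ module over $S$.
\end{corollary}

\begin{proof}
These are the transposes of the three conditions in Corollary \ref{CorLeft}.
\end{proof}

\begin{remark}\label{RemSign}
In \cite[Section 5.1]{v15} the right hand side of (\ref{RCurv}) is given as the curvature of $R^\Delta$ itself as a right connection, that is, as $J^-(R^\Delta)$. This cannot hold in general. For $k=1$ the definitions give $J^-(R^\Delta)=-(D_1^\Delta)^2=-\mathcal J_1^\Delta$, and this is non-zero if $A=K$, $L=0$, and $\Delta_1$ is a degree $1$ operator with non-zero square.
\end{remark}

\subsection{Homotopy BV Algebras}

A \emph{$BV_\infty$ structure} on $S$ is a sequence of degree $1$ differential operators $\square_k$ of order at most $k$, with $\square_k1=0$ and $\sum_{m+n=k}[\square_m,\square_n]=0$ for all $k$ (see \cite{bl13,v15}).

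\begin{corollary}
Let $\Delta$ be a flat right connection in $A$. The operators $D_k^\Delta$ on $S\otimes_AA=S$ have order at most $k$, satisfy $\sum_{m+n=k}[D_m^\Delta,D_n^\Delta]=0$, and generate the brackets:
\[
\{u_1,\ldots,u_k\}=[\cdots[D_k^\Delta,\mu_{u_1}],\ldots,\mu_{u_k}]1.
\]
They form a $BV_\infty$ structure if and only if $\Delta_1(1)=0$.
\end{corollary}

\begin{proof}
The first assertions follow from (\ref{RIns}) and Corollary \ref{CorRight}. By (\ref{Rine}), $D_1^\Delta1=-\Delta_1(1)$, and $D_k^\Delta1=0$ for $k\geq2$.
\end{proof}

\begin{remark}\label{RemUnit}
The condition $\Delta_1(1)=0$ is tacit in \cite[Section 5.2]{v15}. Flatness does not imply it: take $L=0$, $\sigma=0$, $A$ free on one generator of degree $1$, and $\Delta_1$ the multiplication by that generator.
\end{remark}

\appendix

\section{Brackets on Tensors and Operators on Forms\label{App}}

\subsection*{The brackets exist}

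Let $F$ be the symmetric algebra of $A\oplus L$ over $K$, with product $\odot$. The kernel of the projection $F\to S$ is generated by $1_A-1_F$ and by the elements $a\odot v-av$, with $a\in A$ and $v\in A\oplus L$. Since $F$ is free, (\ref{Gen}) extends uniquely to symmetric maps $F^{\times k}\to S$ which are derivations in each argument. They descend to $S$ if they vanish when the last argument is one of the above generators and each of the others, $v_j$, lies in $A$ or in $L$. This means
\[
\{v_I,1_A\}=0,\qquad\{v_I,av\}=\{v_I,a\}v+a\{v_I,v\}.
\]
The first identity holds because derivations of $A$ kill $1_A$. If all $v_j$ lie in $L$, the second is (\ref{Leib}) for $v\in L$, and the Leibniz rule of $\sigma(v_I)$ for $v\in A$. If exactly one $v_j$ lies in $A$ and $v\in L$, it is the $A$-multilinearity of $\sigma$. In the remaining cases all its terms vanish. The brackets are unique because $A$ and $L$ generate $S$.

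\subsection*{The Jacobiator vanishes}

Sorting the terms of the Jacobiator according to the position of the last argument gives
\[
\mathrm{Jac}(u_I,v)=J^+(\delta)(u_I)(v).
\]
By the commutator form of (\ref{Curv}), this is a derivation in $v$. Being symmetric, $\mathrm{Jac}$ is a derivation in each argument, so it suffices to evaluate it on elements of $A$ and $L$. With no argument in $A$ it is the Jacobiator of $X$, and with exactly one it is $J^+(\sigma)$. With two or more it vanishes, because it maps $S^{r_1}\times\cdots\times S^{r_n}$ to $S^{r_1+\cdots+r_n-n+1}$ and this exponent is negative.

\subsection*{The operators $D_k$ preserve forms}

The right hand side of (\ref{CE}) is symmetric and $K$-multilinear in the $\xi_j$. Evaluate it on the list $(\xi_I,a\zeta)$, and subtract $a$ times its value on $(\xi_I,\zeta)$. By (\ref{LConn}) and (\ref{Leib}), the difference is
\[
\sum_{I=G\sqcup H}\Big(\sigma_k(\xi_G|a)\,\Omega(\zeta\,\xi^H)-(-)^\Omega\,\Omega\big(\sigma_k(\xi_G|a)\,\zeta\,\xi^H\big)\Big).
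\]
Each summand is zero, since $\Omega$ is $A$-linear and $\sigma_k(\xi_G|a)$ is odd. Hence $D_k\Omega$ is a form.

\end{document}
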